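# Poisson polynomial algebras without deleting derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Goodearl and Launois that, for a large class of iterated Poisson polynomial algebras, the quotient field of each Poisson prime factor is a rational function field with brackets $\{z_i,z_j\}=\mu_{ij}z_iz_j$. The generators are replaced, one at a time, by their projections onto joint eigenspaces of commuting derivations. The local nilpotence hypothesis of the original theorem is not needed. The same construction yields the Poisson Dixmier-Moeglin equivalence, with no appeal to stratification. The bound $2^n$ on the number of torus-stable Poisson primes is also reproved.

## 0. Introduction

In what follows, $k$ is a field of characteristic zero, algebras are commutative $k$-algebras with $1$, and derivations are $k$-linear.

A *Poisson derivation* of a Poisson algebra is a derivation of both the product and the bracket. Following Oh [**12**], the symbol $B[x;\alpha,\delta]_p$ denotes a polynomial ring $B[x]$ with a Poisson bracket that extends the bracket of $B$ and satisfies $\{x,b\}=\alpha(b)x+\delta(b)$ for $b\in B$. Here $\alpha$ is a Poisson derivation of $B$ and $\delta$ is a derivation of $B$. Goodearl and Launois [**4**] established two properties of iterated extensions
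$$A=k[x_1][x_2;\alpha_2,\delta_2]_p\cdots[x_n;\alpha_n,\delta_n]_p, \tag{0-1}$$
by two unrelated methods. Our aim is to obtain both from one elementary construction.

**0.1. The quadratic Poisson Gel'fand-Kirillov problem.** For a field $K\supseteq k$ and an antisymmetric matrix $\boldsymbol\mu\in M_m(k)$, let $K_{\boldsymbol\mu}(z_1,\dots,z_m)$ be the rational function field with the $K$-bilinear Poisson bracket such that $\{z_i,z_j\}=\mu_{ij}z_iz_j$. Consider the following conditions on (0-1).

- (a) Each $\delta_i$ is locally nilpotent.
- (b) $\alpha_i\delta_i=\delta_i(\alpha_i+s_i)$ for some $s_i\in k^\times$, for each $i\ge2$.
- (c) $\alpha_i(x_j)=\lambda_{ij}x_j$ for $i>j$, where $\boldsymbol\lambda=(\lambda_{ij})\in M_n(k)$ is antisymmetric.

Assuming all three, [**4**, Theorem 3.9] states that $\operatorname{Fract}A\cong k_{\boldsymbol\lambda}(y_1,\dots,y_n)$, and that $\operatorname{Fract}A/P\cong K_{\boldsymbol\mu}(z_1,\dots,z_m)$ for every Poisson prime $P$. Here $K$ is an extension field of $k$, and $\boldsymbol\mu$ is an upper left corner of $\boldsymbol{\sigma\lambda\sigma}^{\mathrm{tr}}$ for some $\boldsymbol\sigma\in GL_n(\mathbb Z)$. We prove this from (b) and (c) alone (Theorem 2.2).

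**0.2. The Poisson Dixmier-Moeglin equivalence.** A Poisson prime $P$ of $A$, that is, a prime ideal with $\{A,P\}\subseteq P$, is called

- *locally closed* if it is a locally closed point in the Zariski space of Poisson primes;
- *Poisson primitive* if it is the largest Poisson ideal inside some maximal ideal;
- *Poisson rational* if the Poisson center $Z_p(\operatorname{Fract}A/P)$ is algebraic over $k$.

The *Poisson Dixmier-Moeglin equivalence* is the assertion that these properties coincide. Two implications hold in general, by a result of Oh. This is the only result on Poisson algebras that our proofs quote.

**0.3. Proposition** [**11**, Propositions 1.7, 1.10], [**3**, Proposition 1.2]. *In a finitely generated Poisson algebra, locally closed Poisson primes are Poisson primitive, and Poisson primitive ideals are Poisson rational.* ∎

The remaining implication, from rational to locally closed, can fail [**1**].

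**0.4. Torus actions.** An action of $H=(k^\times)^r$ on $A$ by algebra automorphisms is *rational* if $A$ is the direct sum of weight spaces for characters $\xi\in\mathbb Z^r$. An element $\eta$ of $\operatorname{Lie}H=k^r$ then acts as the derivation which multiplies the $\xi$-weight space by the dot product $(\eta|\xi)$. Consider the following condition on a Poisson algebra $A$ with such an action.

- (t) $A$ is generated by $H$-eigenvectors $x_1,\dots,x_n$, and there are $\eta_1,\dots,\eta_n\in\operatorname{Lie}H$ such that $\eta_i.x_i\neq0$ and $\{x_i,x_j\}-(\eta_i.x_j)x_i\in k[x_1,\dots,x_{i-1}]$ for $j<i$.

Goodearl and Launois show that if (t) holds and $H$ acts by Poisson automorphisms, then $A$ has at most $2^n$ $H$-stable Poisson primes and satisfies the Poisson Dixmier-Moeglin equivalence [**4**, Corollary 1.8, Theorem 1.10]. For algebras of the form (0-1), their bound does not require a Poisson action [**4**, Theorem 1.7]. All of these statements are contained in Theorems 2.3 and 3.2 below.

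**0.5. Earlier work.** The proof of [**4**, Theorem 3.9] uses a Poisson form of Cauchon's derivation-deleting map [**2**]. One computes $\delta^n(\{a,b\})$ for all $n$ in order to show that a certain series defines a Poisson isomorphism. A triple induction, during which the variables are reordered, then reduces the problem to prime factors of Poisson affine spaces. The Dixmier-Moeglin equivalence is deduced separately, from Goodearl's stratification theorem [**3**, Theorem 4.3].

Launois and Lecoutre extended the deleting method to arbitrary characteristic [**8**], and in [**9**] they used it to prove the equivalence under (a), (b), (c) with no torus action. Goodearl and Yakimov [**6**] construct log-canonical elements of $A$ itself by means of Poisson unique factorization, assuming both a torus action and local nilpotence.

The argument below is a single induction on $n$, whose step is the linear algebra in Lemma 1.4. It has precedents on the quantum side. Panov [**14**, Section 3] replaces the generators of a quantum solvable algebra by eigenvectors for an adjoint action, using specializations at which the algebra is finite over its center to rule out Jordan blocks. Jordan [**7**] builds quantum tori inside the quotient division rings of iterated Ore extensions by determining which skew derivations of a quantum torus are inner. Lemma 1.4 is an innerness statement of this type; for untwisted derivations, compare Osborn and Passman [**13**] and Launois and Oppong [**10**]. Our use of graded fields is modeled on the passage to torus-stable ideals in [**5**] and [**3**]. The lattice splitting in §2.1 is the usual way to analyze a Poisson torus, as in [**15**, Lemma 1.2] and [**4**, Theorem 3.4].

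The point of the present proof is that antisymmetry of $\boldsymbol\lambda$, together with $s_i\ne0$, rules out Jordan blocks at once, and does so even when the monomials involved are linearly dependent. Thus one can work directly in an arbitrary prime factor.

## 1. Log-canonical generators

We first isolate what the two sets of hypotheses have in common, and then construct the new generators.

**1.1. Admissible algebras.** Let $A$ be a Poisson algebra generated by $x_1,\dots,x_n$, not necessarily algebraically independent, and let $A_i$ be the subalgebra generated by $x_1,\dots,x_i$. Let $\boldsymbol\lambda\in M_n(k)$ be antisymmetric. We call $A$ *admissible* (for these generators and this matrix) if the following hold for each $i$.

1. $\{x_i,x_j\}-\lambda_{ij}x_ix_j\in A_{i-1}$ for $j<i$. In particular, $A_i$ is a Poisson subalgebra.
2. $A_i$ has a Poisson derivation $\eta_i$ such that $\eta_i(x_j)=\lambda_{ij}x_j$ for $j<i$ and $\eta_i(x_i)=s_ix_i$ for some $s_i\in k^\times$.

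Clearly $A_{n-1}$ is then admissible as well.

**1.2. Lemma.** *A Poisson algebra $A$ is admissible in each of the following cases:*

(i) *$A$ has the form* (0-1) *and satisfies* (b) *and* (c).

(ii) *$A$ satisfies* (t) *for a rational action of a torus by Poisson automorphisms.*

*Proof.* (i) Condition (1) is immediate. Take $\eta_1=x_1\,d/dx_1$. For $i\ge2$, extend $\alpha_i$ to a derivation $\eta_i$ of $A_i$ by setting $\eta_i(x_i)=s_ix_i$. The expression
$$\eta_i(\{a,b\})-\{\eta_i(a),b\}-\{a,\eta_i(b)\}$$
is alternating and is a derivation in each variable. It vanishes for $a,b\in A_{i-1}$. For $a=x_i$ and $b\in A_{i-1}$ it equals $(\alpha_i\delta_i-s_i\delta_i-\delta_i\alpha_i)(b)=0$. Hence it vanishes identically.

(ii) The bracket of elements of weights $\xi$ and $\xi'$ has weight $\xi+\xi'$, so $\operatorname{Lie}H$ acts by Poisson derivations. Restrict $\eta_i$ to $A_i$, and for $j<i$ let $\lambda_{ij}=-\lambda_{ji}$ be its eigenvalue on $x_j$. ∎

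**1.3. Commuting derivations.** Let $R$ be a Poisson algebra, and let $(y_j)_{j\in J}$ be a finite family of units of $R$ with $\{y_i,y_j\}=\lambda_{ij}y_iy_j$, where $(\lambda_{ij})$ is antisymmetric over $k$. Write $y^w=\prod_j y_j^{w_j}$ for $w\in\mathbb Z^J$. The derivations $E_j=y_j^{-1}\{-,y_j\}$ of $R$ satisfy
$$E_j(y^w)=\nu_j(w)\,y^w,\qquad\text{where }\ \nu_j(w)=\sum_i w_i\lambda_{ij}. \tag{1-1}$$
Moreover, *the $E_j$ commute*. Indeed, the Leibniz rule gives
$$E_iE_j(a)=(y_iy_j)^{-1}\{\{a,y_j\},y_i\}+\lambda_{ij}E_j(a),$$
and so the Jacobi identity gives
$$[E_i,E_j](a)=(y_iy_j)^{-1}\{a,\{y_j,y_i\}\}+\lambda_{ij}(E_i+E_j)(a).$$
This is zero because $\{y_j,y_i\}=-\lambda_{ij}y_iy_j$.

**1.4. Lemma.** *In the setting of* §1.3, *let $\gamma_j\in k$ for $j\in J$, and let $V$ be the $k$-span of a set of monomials $y^w$, each with $\sum_j w_j\gamma_j\ne0$. Suppose that $x\in R$ satisfies $E_j(x)-\gamma_jx\in V$ for all $j$. Then there exists $y\in x+V$ such that $\{y,y_j\}=\gamma_j\,y\,y_j$ for all $j$.*

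*Proof.* The operators $D_j=E_j-\gamma_j$ commute, and they map $kx+V$ into $V$. Choose a finite set $W$ of the given exponents such that every $D_j(x)$ is a linear combination of the $y^w$ with $w\in W$.

Let $w\in W$. The eigenvalue of $D_j$ on $y^w$ is $\nu_j(w)-\gamma_j$. Since $(\lambda_{ij})$ is antisymmetric,
$$\sum_j w_j\bigl(\nu_j(w)-\gamma_j\bigr)=-\sum_jw_j\gamma_j\neq0 .$$
Hence some $D_{j(w)}$ has a nonzero eigenvalue $c_w$ on $y^w$. The operator
$$T=\prod_{w\in W}\bigl(1-c_w^{-1}D_{j(w)}\bigr)$$
therefore annihilates $y^w$ for all $w\in W$. Put $y=T(x)$. Then $y\in x+V$, and $D_j(y)=T(D_j(x))=0$ for all $j$. ∎

**1.5. Charts.** Let $A$ be admissible and $\phi:A\to R$ a Poisson homomorphism. A *chart* for $\phi$ is a sequence $y_1,\dots,y_n$ in $R$, each term zero or a unit, such that
$$\{y_i,y_j\}=\lambda_{ij}y_iy_j\qquad\text{and}\qquad y_i\in\phi(x_i)+C_{i-1}$$
for all $i,j$. Here $C_i$ denotes the subalgebra of $R$ generated by the $y_j^{\pm1}$ with $j\le i$ and $y_j\neq0$. For any chart,
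$$C_i=\phi(A_i)[f_i^{-1}]\quad\text{for some } f_i\in\phi(A_i)\text{ which is a unit of }R. \tag{1-2}$$
To see this, take $f_0=1$ and assume (1-2) for $i-1$. Then $C_{i-1}[y_i]=\phi(A_i)[f_{i-1}^{-1}]$. If $y_i=0$, take $f_i=f_{i-1}$. Otherwise write $y_i=af_{i-1}^{-e}$ with $a\in\phi(A_i)$, and take $f_i=af_{i-1}$.

We need charts only when $R$ is a field, but the induction requires gradings. For an abelian group $G$, a *$G$-graded Poisson algebra* is a Poisson algebra $R=\bigoplus_{g\in G}R^g$ in which $R^gR^h$ and $\{R^g,R^h\}$ lie in $R^{g+h}$. It is a *graded Poisson field* if $R\ne0$ and all nonzero homogeneous elements are units.

**1.6. Proposition.** *Let $A$ be an admissible, $G$-graded Poisson algebra with $x_i\in A^{g_i}$ for all $i$. Every degree-preserving Poisson homomorphism $\phi$ from $A$ to a $G$-graded Poisson field $R$ has a chart with $y_i\in R^{g_i}$ for all $i$.*

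*Proof.* We use induction on $n$, for all groups $G$ at once. The case $n=0$ is empty, so let $n>0$.

We first show that one may assume there is a group homomorphism $\chi:G\to(k,+)$ with
$$\chi(g_j)=\lambda_{nj}\quad(j<n),\qquad \chi(g_n)=s_n. \tag{1-3}$$
Each $A^g$ is spanned by monomials in the $x_i$, so it is the direct sum of eigenspaces $A^{(g,c)}$ for $\eta_n$, with eigenvalues $c\in k$. As $\eta_n$ is a Poisson derivation, this makes $A$ a $(G\oplus k)$-graded Poisson algebra.

Let $R'=\bigoplus_{c\in k}Rt^c$ be the group algebra of $(k,+)$ over $R$, with bracket $\{at^c,bt^d\}=\{a,b\}t^{c+d}$. It is a $(G\oplus k)$-graded Poisson field with components $R^gt^c$. The rule $\phi'(a)=\phi(a)t^c$, for $a\in A^{(g,c)}$, defines a degree-preserving Poisson homomorphism $\phi':A\to R'$. Setting every $t^c$ equal to $1$ gives a Poisson homomorphism $R'\to R$ which carries $\phi'$ to $\phi$ and maps $R^gt^c$ bijectively to $R^g$. It therefore carries a homogeneous chart for $\phi'$ to one for $\phi$. So we may replace $(G,R,\phi)$ by $(G\oplus k,R',\phi')$, and then the projection onto $k$ satisfies (1-3).

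By induction, $\phi|_{A_{n-1}}$ has a chart $y_1,\dots,y_{n-1}$ with $y_j\in R^{g_j}$. Set $x=\phi(x_n)$ and $J=\{j<n\mid y_j\ne0\}$. Let $\alpha$ be the derivation of $R$ which multiplies $R^g$ by $\chi(g)$, and consider the derivation $\delta=\{x,-\}-x\alpha$. By §1.1(1), $\delta$ sends $\phi(x_j)$ into $\phi(A_{n-1})$ for $j<n$. Hence it stabilizes $\phi(A_{n-1})$, and by (1-2) it stabilizes $C_{n-1}$. Consequently, for $j\in J$,
$$E_j(x)-\lambda_{nj}x=y_j^{-1}\delta(y_j)\ \in\ V:=C_{n-1}\cap R^{g_n}.$$
The space $V$ is spanned by the monomials $y^w$, $w\in\mathbb Z^J$, with $\sum_j w_jg_j=g_n$. Applying $\chi$ to this equation gives $\sum_jw_j\lambda_{nj}=s_n\neq0$.

Lemma 1.4 now provides $y_n\in x+V$ with $\{y_n,y_j\}=\lambda_{nj}y_ny_j$ for $j\in J$. The same relation is trivial when $y_j=0$. Finally, $y_n$ lies in $R^{g_n}$, so it is zero or a unit. ∎

## 2. Quotient fields and the Poisson Dixmier-Moeglin equivalence

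Both main theorems can be read off from a chart.

**2.1. The chart of a Poisson prime.** Let $P$ be a Poisson prime of an admissible algebra $A$. Put $F=\operatorname{Fract}A/P$ and $K=Z_p(F)$. Proposition 1.6, with $G=0$, gives a chart $y_1,\dots,y_n$ for the natural map $A\to F$. Let $J=\{j\mid y_j\ne0\}$. By (1-2),
$$C:=k[\,y_j^{\pm1}\mid j\in J\,]=(A/P)[f^{-1}] \tag{2-1}$$
for some nonzero $f\in A/P$. In particular, the $y_j$ generate the field $F$.

The homomorphism $\nu=(\nu_j)_{j\in J}:\mathbb Z^J\to k^J$ of (1-1) has finitely generated torsionfree image, which is therefore free. Thus $\mathbb Z^J=\Delta\oplus\ker\nu$ for some subgroup $\Delta$. We record two consequences of (1-1).

1. If $w\in\ker\nu$, then $\{y^w,-\}$ vanishes on the generators of $F$, so $y^w\in K$.
2. The $y^w$ with $w\in\Delta$ are joint eigenvectors for the $K$-linear operators $E_j$ on $F$, with pairwise distinct systems of eigenvalues.

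**2.2. Theorem.** *Let $A$ be admissible; for instance, let $A$ have the form* (0-1) *and satisfy* (b) *and* (c).

(i) *If $x_1,\dots,x_n$ are algebraically independent, then $\operatorname{Fract}A\cong k_{\boldsymbol\lambda}(y_1,\dots,y_n)$ as Poisson algebras.*

(ii) *For each Poisson prime $P$ of $A$, there is a Poisson isomorphism*
$$\operatorname{Fract}A/P\cong K_{\boldsymbol\mu}(z_1,\dots,z_m),$$
*where $K=Z_p(\operatorname{Fract}A/P)$, $m\le n$, and $\boldsymbol\mu$ is the upper left $m\times m$ corner of $\boldsymbol{\sigma\lambda\sigma}^{\mathrm{tr}}$ for some $\boldsymbol\sigma\in GL_n(\mathbb Z)$.*

*Proof.* (i) Take $P=0$ in §2.1. The $n$ elements $y_i$ generate a field of transcendence degree $n$, so they are algebraically independent.

(ii) View $\mathbb Z^J$ as a coordinate sublattice of the row vectors $\mathbb Z^n$. Then $\Delta$ is a direct summand of $\mathbb Z^n$, so some $\boldsymbol\sigma\in GL_n(\mathbb Z)$ has a basis $\epsilon_1,\dots,\epsilon_m$ of $\Delta$ as its first $m$ rows. Put $z_i=y^{\epsilon_i}$. By §2.1(1), $F=K(z_1,\dots,z_m)$. By §2.1(2), the monomials in the $z_i$ are linearly independent over $K$. Finally,
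$$\{z_i,z_j\}=(\epsilon_i\boldsymbol\lambda\epsilon_j^{\mathrm{tr}})\,z_iz_j$$
for all $i,j$. ∎

**2.3. Theorem.** *Every admissible Poisson algebra satisfies the Poisson Dixmier-Moeglin equivalence. In particular, this applies in both cases of Lemma* 1.2.

*Proof.* By Proposition 0.3, it is enough to prove that a Poisson rational prime $P$ is locally closed. Use the notation of §2.1. Since $K$ is algebraic over $k$, its subalgebra $Z=C\cap K$ is a field. By §2.1(1), $C=\sum_{w\in\Delta}Zy^w$.

Let $I$ be a nonzero Poisson ideal of $C$. It is stable under the $E_j$, so by §2.1(2) it contains a nonzero element of some $Zy^w$. Such an element is a unit, whence $I=C$.

In view of (2-1), every nonzero Poisson prime of $A/P$ must therefore contain $f$. Thus $\{P\}$ is open in its closure. ∎

**2.4. Examples.** (i) Consider the $2\times2$ matrix Poisson algebra $k[x_1,x_2,x_3,x_4]$, in which
$$\lambda_{21}=\lambda_{31}=\lambda_{42}=\lambda_{43}=1,\qquad\lambda_{32}=\lambda_{41}=0,$$
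and the only bracket $\{x_i,x_j\}$, $i>j$, different from $\lambda_{ij}x_ix_j$ is $\{x_4,x_1\}=2x_2x_3$. For $P=0$ we take $y_i=x_i$ for $i\le3$. At the last step $T=1-\frac12D_1$, and $y_4=x_4-x_1^{-1}x_2x_3$.

(ii) Let $\{x_2,x_1\}=x_1x_2+x_1^d$ with $d\ge2$. Conditions (b) and (c) hold, with $s_2=d-1$, but $\delta_2=x_1^d\,\partial/\partial x_1$ is not locally nilpotent. The construction gives $y_1=x_1$ and $y_2=x_2+x_1^{d-1}$.

## 3. Counting torus-stable Poisson primes

The proof of Theorem 2.3 made no use of the finiteness theorem of [**4**]. For completeness we prove that theorem too. The following lemma plays the role of [**4**, Propositions 1.3, 1.9]; its proof compares two roots instead of computing with coefficients.

**3.1. Lemma.** *Let $A$ be a Poisson algebra generated by a Poisson subalgebra $B$ and an element $x$. Let $\eta$ be a derivation of $A$ with $\eta(x)=sx$ for some $s\in k^\times$, and assume that both $\eta$ and $\delta=\{x,-\}-x\eta$ stabilize $B$. Then at most two $\eta$-stable Poisson primes of $A$ contract to any given ideal $Q$ of $B$.*

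*Proof.* Suppose $P$ is such a prime. Then $Q$ is a Poisson prime of $B$, stable under $\eta$ and $\delta$. Let $L$ be an algebraic closure of $\operatorname{Fract}B/Q$. In characteristic zero, derivations extend uniquely along algebraic field extensions, and so do alternating biderivations. Hence $\eta$, $\delta$ and the bracket extend uniquely from $B/Q$ to $L$.

If $x+P$ is transcendental over $B/Q$, then $P=QA$. Otherwise $A/P$ embeds in $L$ over $B/Q$, and the image $u$ of $x$ determines $P$. By uniqueness of extensions, the embedding respects $\eta$ and the bracket, and on $L$ we have
$$\eta(u)=su,\qquad\{u,-\}=u\eta+\delta .$$
If $v\in L$ arises in the same way from a prime $P'$, then $\{u-v,-\}=(u-v)\eta$. Evaluating at $u-v$ gives $0=s(u-v)^2$. Hence $u=v$ and $P=P'$. ∎

**3.2. Theorem.** *Suppose that a torus $H$ acts rationally, by algebra automorphisms, on a Poisson algebra $A$, and that* (t) *holds. Then the number of $H$-stable Poisson primes of $A$ is at most $2^n$.*

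*Proof.* Each $A_i=k[x_1,\dots,x_i]$ is an $H$-stable Poisson subalgebra. An $H$-stable ideal of $A_i$ is spanned by weight vectors, so it is stable under $\eta_i$. By (t), Lemma 3.1 applies to $A_{i-1}\subseteq A_i$ with $x=x_i$ and $\eta=\eta_i$. Thus contraction is at most two-to-one from the $H$-stable Poisson primes of $A_i$ to those of $A_{i-1}$. Since $A_0=k$ has only one prime, the bound follows. ∎
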